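\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\def\proof{\noindent{\textbf{Proof. }}}
\def\R{\mathbb R}
\def\Ht{\widetilde{H}^s(\Omega)}
\def\Cinf{{\cal C}^\infty_0(\Omega)}
\def\Neu{{\rm Neu}}
\def\erf{\mathop{\rm erf}\nolimits}
\def\div{{\rm div}\,}
\def\LL{{\cal L}}

\begin{document}

\title{On fractional Laplacians: sharp reverse inequalities in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Musina and Nazarov showed that the quadratic forms of the ``Navier'' and the ``Dirichlet'' fractional Laplacians
$(-\Delta)^s$ are ordered. We prove that in a convex domain, for every non-integer $s>-\frac12$, their ratio lies strictly between
$1$ and $1+\sin\pi s$, and that both bounds are sharp. For the spectral Neumann operator and $s>\frac12$ the sharp bounds are $1$ and
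$1-\sin\pi s$. The main tool is a monotonicity property of the heat flux through the boundary.

\section{Introduction}

Throughout the paper $\Omega\subset\R^n$, $n\ge1$, is a bounded smooth domain and functions are real-valued. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the scalar product and the norm in $L_2$, and ${\cal F}$ for the unitary Fourier transform. We work in the spaces
$$
\Ht=\{u\in H^s(\R^n)\,:\,{\rm supp}\,u\subset\overline\Omega\},
$$
in which $\Cinf$ is dense, see \cite[Sec.~4.3.2]{Tr}.

The ``Dirichlet'' (restricted) and the ``Navier'' (spectral) fractional Laplacians are given by the quadratic forms
$$
Q^D_s[u]=\int\limits_{\R^n}|\xi|^{2s}|{\cal F}u(\xi)|^2\,d\xi,\qquad
Q^N_{s,\Omega}[u]=\sum\nolimits_j\lambda_j^s\,(u,\varphi_j)^2,
$$
where $\lambda_j$ and $\varphi_j$ are the eigenvalues and orthonormal eigenfunctions of the Dirichlet Laplacian $-\Delta_\Omega$.
For $s>0$, the same sum built from the Neumann Laplacian defines a third form $Q^{\Neu}_{s,\Omega}$. The first two forms are continuous
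on $\Ht$ for $s>-\frac12$, and the third one is for $s>0$, see \cite[Lemmas 1, 2]{FL2} and \cite{Naz}.

Our starting point is the main theorem of Musina and Nazarov \cite{FL2}, with its Neumann counterpart due to Nazarov \cite{Naz}.

\begin{Proposition}\label{P:known}
{\rm(a particular case of \cite[Theorem 1]{FL2} and \cite[Theorem 3]{Naz}).} Let $u\in\Ht$, $u\not\equiv0$, and $k\in\mathbb N_0$.
If $2k<s<2k+1$, then $Q^N_{s,\Omega}[u]>Q^D_s[u]>Q^{\Neu}_{s,\Omega}[u]$. If $2k-1<s<2k$, then the first inequality is reversed for
$s>-\frac12$, and the second one is reversed for $s>0$.
\end{Proposition}

For $0<s<1$ see also \cite{ChS}, \cite{FG}, \cite{FL}. The survey \cite{Naz2} collects related results, and the recent paper \cite{KW}
treats complete Bernstein functions of the Laplacian.

Proposition \ref{P:known} does not say how far apart the forms can be. The closest result in this direction that we know is due to Chen
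and Song \cite{ChS}, see also \cite[Sec.~2.3]{Fr}. For convex $\Omega$ and $0<s<1$ they proved that the eigenvalues $\Lambda_j(s)$ of the
``Dirichlet'' fractional Laplacian satisfy
\begin{equation}\label{CS}
\tfrac12\,\lambda_j^s\le\Lambda_j(s)\le\lambda_j^s.
\end{equation}
In terms of forms, the lower bound corresponds to $Q^N_{s,\Omega}\le 2Q^D_s$. Our first result gives the optimal constant, for all
orders $s>-\frac12$.

\begin{Theorem}\label{T:main}
Let $\Omega$ be convex, and let $s>-\frac12$, $s\notin\mathbb N_0$. Then every $u\in\Ht$, $u\not\equiv0$, satisfies
\begin{eqnarray}
1<\frac{Q^N_{s,\Omega}[u]}{Q^D_s[u]}<1+\sin\pi s, & {\rm if} & 2k<s<2k+1,\ \ k\in\mathbb N_0;\label{main1}\\
1+\sin\pi s<\frac{Q^N_{s,\Omega}[u]}{Q^D_s[u]}<1, & {\rm if} & 2k-1<s<2k,\ \ k\in\mathbb N_0.\label{main2}
\end{eqnarray}
For each such $\Omega$ and $s$, both bounds are sharp.
\end{Theorem}

Thus the range of the ratio is the same interval for all convex domains in all dimensions. In $(0,1)$ our constant equals that of Chen and
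Song at $s=\frac12$ and is smaller for every other $s$. Next, we turn to the Neumann operator.

\begin{Theorem}\label{T:Neu}
Let $\Omega$ be convex, and let $s>\frac12$, $s\notin\mathbb N$. Then every $u\in\Ht$, $u\not\equiv0$, satisfies
\begin{eqnarray*}
1-\sin\pi s<\frac{Q^{\Neu}_{s,\Omega}[u]}{Q^D_s[u]}<1, & {\rm if} & 2k<s<2k+1,\ \ k\in\mathbb N_0;\\
1<\frac{Q^{\Neu}_{s,\Omega}[u]}{Q^D_s[u]}<1-\sin\pi s, & {\rm if} & 2k-1<s<2k,\ \ k\in\mathbb N.
\end{eqnarray*}
For each such $\Omega$ and $s$, both bounds are sharp.
\end{Theorem}

Finally, we improve (\ref{CS}). Since $1+\sin\pi s\to1$ as $s\to0$, we also get an estimate for the logarithmic Laplacian of Chen and Weth
\cite{CW}, which the factor $\frac12$ cannot give. For $u\in\Cinf$ put
$$
Q^D_{\log}[u]=\int\limits_{\R^n}\ln|\xi|^2\,|{\cal F}u(\xi)|^2\,d\xi,\qquad
Q^N_{\log,\Omega}[u]=\sum\nolimits_j\ln\lambda_j\cdot(u,\varphi_j)^2,
$$
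and let $\Lambda_j^{\log}$ be the eigenvalues of the closure of $Q^D_{\log}$ in $L_2(\Omega)$.

\begin{Theorem}\label{T:eig}
Let $\Omega$ be convex. Then for all $j\in\mathbb N$
$$
\Lambda_j(s)>\frac{\lambda_j^s}{1+\sin\pi s}\quad(0<s<1),\qquad\quad \ln\lambda_j-\pi\le\Lambda_j^{\log}\le\ln\lambda_j.
$$
Moreover, $0\le Q^N_{\log,\Omega}[u]-Q^D_{\log}[u]\le\pi\|u\|^2$ for $u\in\Cinf$, and in this inequality the constant $\pi$ is sharp.
\end{Theorem}

The value $1+\sin\pi s$ comes from the half-space. For $0<s<1$ it is the quotient of the sharp half-space Hardy constants of the two
operators, found in \cite{FMT} and \cite{BD}. On the half-line, Theorem \ref{T:main} amounts to a weighted form of the classical
Fej\'er--Riesz inequality. The point is to show that no convex domain is worse.

We write the difference of the forms through resolvents, as Frank and Geisinger \cite{FG} did for $0<s<1$. In Section \ref{S:flux} we
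estimate it by boundary integrals that involve the flux of $e^{t\Delta_\Omega}1$. By convexity, this flux is at each boundary point an
average of half-space fluxes cut off at a finite time. This reduces the problem to an explicit inequality on an interval. We prove that
inequality, and then Theorems \ref{T:main}--\ref{T:eig}, in Section \ref{S:proofs}.

The restrictions on $s$ are natural. If $-1<s<-\frac12$, a nonzero smooth density on $\partial\Omega$ with zero mean lies in $\Ht$ and has
$Q^N_{s,\Omega}=0<Q^D_s$. If $0<s<\frac12$, the characteristic function of $\Omega$ has $Q^{\Neu}_{s,\Omega}=0<Q^D_s$. The assumptions on
the domain are discussed in Remarks \ref{R:smooth} and \ref{R:convex}.

\section{Resolvents and the heat flux}\label{S:flux}

For $\mu>0$ let $R_\mu$, $R_{\mu,\Omega}$ and $R^{\Neu}_{\mu,\Omega}$ be the inverses of $\mu-\Delta$ in $\R^n$, in $\Omega$ with the
Dirichlet condition, and in $\Omega$ with the Neumann condition. For $u\in\Cinf$ we set
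$$
\begin{aligned}
d_\Omega(\mu;u)&=(R_\mu u,u)-(R_{\mu,\Omega}u,u), & I_{s,\Omega}[u]&=\int_0^\infty\mu^s d_\Omega(\mu;u)\,d\mu,\\
d^{\Neu}_\Omega(\mu;u)&=(R^{\Neu}_{\mu,\Omega}u,u)-(R_\mu u,u), & I^{\Neu}_{s,\Omega}[u]&=\int_0^\infty\mu^s d^{\Neu}_\Omega(\mu;u)\,d\mu.
\end{aligned}
$$
We use the same notation for other open sets, such as a half-space. The first lemma does not need convexity.

\begin{Lemma}\label{L:res}
Let $u\in\Cinf$. Then
\begin{enumerate}
\item $d_\Omega$ and $d^{\Neu}_\Omega$ are nonnegative and do not increase when $\Omega$ is enlarged;
\item $d_\Omega(\mu;\Delta u)=\mu^2d_\Omega(\mu;u)$, and the same holds for $d^{\Neu}_\Omega$;
\item $\mu\, d^{\Neu}_\Omega(\mu;u)\le\sum_{i=1}^n d_\Omega(\mu;\partial_iu)$;
\item for non-integer $s$ we have
\begin{align}
Q^N_{s,\Omega}[u]-Q^D_s[u]&=\frac{\sin\pi s}{\pi}\,I_{s,\Omega}[u],\qquad s>-\tfrac12;\label{repr}\\
Q^D_s[u]-Q^{\Neu}_{s,\Omega}[u]&=\frac{\sin\pi s}{\pi}\,I^{\Neu}_{s,\Omega}[u],\qquad s>0.\label{reprN}
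\end{align}
\end{enumerate}
\end{Lemma}

\proof
The number $(R_{\mu,\Omega}u,u)$ is the maximum of $2(u,v)-\int_\Omega(|\nabla v|^2+\mu v^2)$ over $v\in H^1_0(\Omega)$, and
$(R^{\Neu}_{\mu,\Omega}u,u)$ is the maximum over $H^1(\Omega)$. Extension by zero in the first case, and restriction in the second, give
statement 1. Each of the three resolvents $R$ satisfies $R\Delta u=\mu Ru-u$, which gives statement 2.

To prove statement 3, put $V=R_{\mu,\Omega}\nabla u\in H^1_0(\Omega)^n$ and $X=\|u+\div V\|^2+\mu\|V\|^2$.
Since $\|\div V\|\le\|\nabla V\|$,
$$
\sum\nolimits_i(R_{\mu,\Omega}\partial_iu,\partial_iu)=2(\nabla u,V)-\|\nabla V\|^2-\mu\|V\|^2\le\|u\|^2-X.
$$
Also, $\sum_i(R_\mu\partial_iu,\partial_iu)=\|u\|^2-\mu(R_\mu u,u)$. Hence $\sum_id_\Omega(\mu;\partial_iu)\ge X-\mu(R_\mu u,u)$.
For $y=R^{\Neu}_{\mu,\Omega}u$ we have $\|\nabla y\|^2+\mu\|y\|^2=(u,y)$, so
$$
(u,y)=(u+\div V,y)+(V,\nabla y)\le X^{1/2}\big(\mu^{-1}(u,y)\big)^{1/2}.
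$$
Thus $X\ge\mu(u,y)$, and statement 3 follows.

For $|s|<1$, statement 4 follows from the spectral theorem and the formulae
$$
\lambda^s=\frac{\sin\pi s}{\pi}\int\limits_0^\infty\Big(\frac1\mu-\frac1{\mu+\lambda}\Big)\mu^sd\mu\quad(0<s<1),\qquad
\lambda^s=-\frac{\sin\pi s}{\pi}\int\limits_0^\infty\frac{\mu^sd\mu}{\mu+\lambda}\quad(-1<s<0).
$$
For $s>1$ we choose $k$ with $|s-2k|<1$, apply these formulae with exponent $s-2k$ to $\Delta^ku$, and use statement 2. The zero Neumann
eigenvalue plays no role here, because $(\Delta^ku,1)=0$.
\hfill$\square$\medskip

In the rest of this section $\Omega$ is convex, and ${\bf n}$ is the {\it interior} unit normal to $\partial\Omega$. We define the heat flux
and its Laplace transform by
$$
\Phi(t,z)=\partial_{\bf n}\big(e^{t\Delta_\Omega}1\big)(z),\qquad
m(\mu,z)=\mu\int_0^\infty e^{-\mu t}\,\Phi(t,z)\,dt,\qquad z\in\partial\Omega.
$$
In a half-space the flux equals $\Phi_\infty(t)=(\pi t)^{-1/2}$. For $T>0$ we put $\Phi_T(t)=\Phi_\infty(t)$ if $t<T$, and $\Phi_T(t)=0$ if
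$t\ge T$. Then
$$
m_T(\mu):=\mu\int_0^\infty e^{-\mu t}\,\Phi_T(t)\,dt=\sqrt\mu\,\erf\sqrt{\mu T},\qquad \erf x=\frac2{\sqrt\pi}\int_0^xe^{-r^2}dr.
$$

\begin{Lemma}\label{L:mix}
For every $z\in\partial\Omega$ there is a nonnegative measure $\rho_z$ on $(0,\infty)$, of total mass at most $1$, such that
$\Phi(t,z)=\int\Phi_T(t)\,d\rho_z(T)$.
\end{Lemma}

\proof
Assume that $z=0$ and $\Omega\subset\{x_n>0\}$, and put $\theta(t,x)=e^{t\Delta_\Omega}1(x)$. By convexity,
$\Omega\subset\alpha\Omega$ for $\alpha\ge1$. So the maximum principle gives, for $x\in\Omega$,
\begin{equation}\label{comp}
0\le\theta(t,x)\le\theta(t/\alpha^2,x/\alpha),\qquad \theta(t,x)\le\erf\big(x_n/(2\sqrt t)\big).
\end{equation}
All these functions vanish at $x=0$. Comparing their normal derivatives there, we see that $\eta(t)=\sqrt{\pi t}\,\Phi(t,0)$ is nonincreasing
and $0\le\eta\le1$. Moreover, $\eta$ is continuous and tends to zero at infinity. We take $d\rho_z=-d\eta$.
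\hfill$\square$\medskip

For $u\in\Cinf$ we put $f_u(\mu,z)=\partial_{\bf n}(R_{\mu,\Omega}u)(z)$.

\begin{Lemma}\label{L:trace}
For $u\in\Cinf$ and $\mu>0$,
$$
d_\Omega(\mu;u)\le\int\limits_{\partial\Omega}\frac{f_u(\mu,z)^2}{\sqrt\mu+m(\mu,z)}\,dS_z.
$$
\end{Lemma}

\proof
Let $\langle v,w\rangle_\mu=\int_{\R^n}(\nabla v\cdot\nabla w+\mu vw)$. Extend $R_{\mu,\Omega}u$ by zero and put
$w=R_\mu u-R_{\mu,\Omega}u$. By Green's formula, $\langle w,v\rangle_\mu=\int_{\partial\Omega}f_uv\,dS$ for all $v\in H^1(\R^n)$. In
particular, $\langle w,R_{\mu,\Omega}u\rangle_\mu=0$, and therefore
\begin{equation}\label{dw}
d_\Omega(\mu;u)=(u,w)=\langle R_\mu u,w\rangle_\mu=\langle w,w\rangle_\mu=\int_{\partial\Omega}f_uw\,dS.
\end{equation}

The function $h=1-\mu R_{\mu,\Omega}1$ is positive in $\overline\Omega$, solves $\Delta h=\mu h$, and equals $1$ on $\partial\Omega$. Further,
$-\partial_{\bf n}h=m$; differentiation under the integral in $R_{\mu,\Omega}1=\int_0^\infty e^{-\mu t}\theta\,dt$ is justified by
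(\ref{comp}). Integrating by parts, we obtain
$$
\int_\Omega(|\nabla w|^2+\mu w^2)\,dx-\int_{\partial\Omega}mw^2\,dS=\int_\Omega h^2\,|\nabla(w/h)|^2\,dx\ge0.
$$
By convexity, the map $(z,r)\mapsto z-r{\bf n}(z)$, $r>0$, parametrizes $\R^n\setminus\overline\Omega$, and its Jacobian is at least $1$.
On each ray, $\int_0^\infty(w_r^2+\mu w^2)\,dr\ge\sqrt\mu\,w(z)^2$. Adding the interior and the exterior estimates gives
$$
\langle w,w\rangle_\mu\ge\int_{\partial\Omega}(\sqrt\mu+m)\,w^2\,dS.
$$
It remains to apply the Cauchy--Schwarz inequality in (\ref{dw}).
\hfill$\square$\medskip

For $-\frac12<s<\frac32$ we use the parameters
$$
\nu=\frac s2+\frac14\in(0,1),\qquad \beta=\frac12-\nu=\nu-s\in\Big(-\frac12,\frac12\Big),
$$
and the weight
$$
\omega(t,z)=-\int_t^\infty(\tau-t)^{-\beta}\,\partial_\tau\Phi(\tau,z)\,d\tau.
$$
We denote by $\LL g(t)=\int_0^\infty e^{-\mu t}g(\mu)\,d\mu$ the Laplace transform. For a function $g(\mu,z)$ on $\R_+\times\partial\Omega$ it
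acts in the first variable, and we set
$$
{\cal B}[g]=\frac{\Gamma(1-\nu)}{\Gamma(1-\beta)}\int\limits_{\partial\Omega}\int\limits_0^\infty t^\nu\,\omega(t,z)\,\big(\LL g(t,z)\big)^2\,dt\,dS_z.
$$

\begin{Lemma}\label{L:obs}
Let $-\frac12<s<\frac32$ and $u\in\Cinf$. Let $g$ be bounded, measurable and compactly supported in $\R_+\times\partial\Omega$. Then
$$
\Big(\int\limits_{\partial\Omega}\int\limits_0^\infty f_u\,g\,d\mu\,dS\Big)^2\le Q^N_{s,\Omega}[u]\cdot{\cal B}[g].
$$
\end{Lemma}

\proof
Put $b_j=\partial_{\bf n}\varphi_j$, and let $\langle\cdot,\cdot\rangle$ be the scalar product in $L_2(\partial\Omega)$. The sup-norms of
$\varphi_j$ and of their derivatives grow at most polynomially in $j$, while $(u,\varphi_j)$ decays faster than any power of $j$. This
justifies the termwise operations below.

The Dirichlet heat kernel is nonnegative, and it vanishes when either point lies on $\partial\Omega$. So its mixed normal derivative
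$$
K_\tau(z,z')=\sum\nolimits_je^{-\lambda_j\tau}b_j(z)b_j(z')
$$
is a nonnegative symmetric kernel. Since $\langle b_j,1\rangle=\lambda_j(\varphi_j,1)$, we have
$\int_{\partial\Omega}K_\tau(z,z')\,dS_{z'}=-\partial_\tau\Phi(\tau,z)$. Hence for any $\zeta\in L_2(\partial\Omega)$
$$
\sum\nolimits_je^{-\lambda_j\tau}\langle\zeta,b_j\rangle^2\le-\int_{\partial\Omega}\partial_\tau\Phi(\tau,z)\,\zeta(z)^2\,dS_z.
$$
We multiply by $(\tau-t)^{-\beta}$ and integrate over $\tau>t$. This gives
\begin{equation}\label{cm}
\Gamma(1-\beta)\sum\nolimits_j\lambda_j^{\beta-1}e^{-\lambda_jt}\langle\zeta,b_j\rangle^2\le\int_{\partial\Omega}\omega(t,z)\,\zeta(z)^2\,dS_z.
\end{equation}

Now put $G_j(t)=\langle\LL g(t,\cdot),b_j\rangle$. From $f_u=\sum_j(\mu+\lambda_j)^{-1}(u,\varphi_j)\,b_j$ we get
$$
\int\limits_{\partial\Omega}\int\limits_0^\infty f_u\,g\,d\mu\,dS=\sum\nolimits_j(u,\varphi_j)\int\limits_0^\infty e^{-\lambda_jt}G_j(t)\,dt.
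$$
We apply the Cauchy--Schwarz inequality first to the sum and then to each integral. The square of the last expression is at most
$Q^N_{s,\Omega}[u]$ times
$$
\sum\nolimits_j\lambda_j^{-s}\Big(\int\limits_0^\infty e^{-\lambda_jt}G_j\,dt\Big)^2
\le\Gamma(1-\nu)\int\limits_0^\infty t^\nu\sum\nolimits_j\lambda_j^{\nu-1-s}e^{-\lambda_jt}G_j(t)^2\,dt.
$$
Since $\nu-s=\beta$, inequality (\ref{cm}) with $\zeta=\LL g(t,\cdot)$ bounds the right-hand side by ${\cal B}[g]$.
\hfill$\square$

\section{Proofs of main theorems}\label{S:proofs}

We first prove the one-dimensional inequality mentioned in the introduction. For $0<T\le\infty$ let
$$
\omega_T(t)=\int_{(t,\infty)}(\tau-t)^{-\beta}\,d\big(-\Phi_T(\tau)\big).
$$
If $T<\infty$, the measure $-d\Phi_T$ is obtained from $-d\Phi_\infty$ by moving all the mass of $(T,\infty)$ to the point $T$. In
particular, $\omega_T(t)=0$ for $t\ge T$. The Beta integral gives
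$$
\omega_\infty(t)=c\,t^{\nu-1},\qquad c=\frac{\Gamma(1-\beta)\Gamma(1-\nu)}{\pi}.
$$

\begin{Lemma}\label{L:1D}
Let $-\frac12<s<\frac32$ and $0<T<\infty$. Then
\begin{equation}\label{1D}
\int\limits_0^Tt^\nu\omega_T(t)\,\big(\LL g(t)\big)^2\,dt<\frac{c\,\Gamma(\nu)^2}{2}\int\limits_0^\infty\mu^{-s}\big(\sqrt\mu+m_T(\mu)\big)\,g(\mu)^2\,d\mu
\end{equation}
for every $g$ such that the right-hand side is finite and nonzero.
\end{Lemma}

\proof
Since $\omega_T(t)=T^{\nu-1}\omega_1(t/T)$, we may assume by scaling that $T=1$. We use the Schur test. Put
$$
q(\mu)=\frac{2\mu^{2\nu-1}}{1+\erf\sqrt\mu},\qquad g_0=q\cdot\LL\omega_1,
$$
so that the right-hand side of (\ref{1D}) equals $c\,\Gamma(\nu)^2\int g^2/q$. It suffices to show that
\begin{equation}\label{schur}
\LL g_0(a)<c\,\Gamma(\nu)^2a^{-\nu},\qquad 0<a<1.
\end{equation}
Indeed, $(\LL g)^2\le\LL g_0\cdot\LL(g^2/g_0)$. So (\ref{schur}) shows that the left-hand side of (\ref{1D}) is less than
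$$
c\,\Gamma(\nu)^2\int_0^1\omega_1\,\LL(g^2/g_0)\,dt=c\,\Gamma(\nu)^2\int_0^\infty\frac{g^2}{g_0}\,\LL\omega_1\,d\mu
=c\,\Gamma(\nu)^2\int_0^\infty\frac{g^2}{q}\,d\mu.
$$
We prove (\ref{schur}) in four steps.\medskip

{\bf 1}. Let $\frac12\le\nu<1$. Then $(\tau-t)^{-\beta}$ is nondecreasing in $\tau$, so $\omega_1\le\omega_\infty$. The distribution function
$\Gamma(\nu)^{-1}\int_0^\mu x^{\nu-1}e^{-x}dx$ of the gamma law decreases in $\nu$ and equals $\erf\sqrt\mu$ for $\nu=\frac12$. Therefore
$$
\LL\omega_1(\mu)\le c\int_0^1e^{-\mu t}t^{\nu-1}dt\le c\,\Gamma(\nu)\,\mu^{-\nu}\erf\sqrt\mu.
$$
Thus $g_0(\mu)<c\,\Gamma(\nu)\mu^{\nu-1}$, and (\ref{schur}) follows.\medskip

{\bf 2}. From now on $0<\nu<\frac12$, so that $0<\beta<\frac12$. Comparing the integrals of $e^{-|y|^2}$ over a square and over its
inscribed disc, we get $\erf^2x\ge1-e^{-x^2}$. Hence the logarithmic derivative of $\frac{1-\erf x}{1+\erf x}$ is at most $-4/\sqrt\pi$, and
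$$
q(\mu)\le\mu^{2\nu-1}\big(1+e^{-4\sqrt{\mu/\pi}}\big).
$$
Consequently,
\begin{equation}\label{Lg0}
\LL g_0(a)\le\Gamma(2\nu)\int_0^1\big((a+t)^{-2\nu}+M\big)\,\omega_1(t)\,dt,
\end{equation}
where, by the duplication formula,
$$
M=\frac1{\Gamma(2\nu)}\int_0^\infty\mu^{2\nu-1}e^{-4\sqrt{\mu/\pi}}d\mu=\frac{\Gamma(2\nu+\frac12)}{\sqrt\pi}\Big(\frac\pi4\Big)^{2\nu}.
$$
On the other hand,
\begin{equation}\label{Lginf}
c\,\Gamma(\nu)^2a^{-\nu}=\Gamma(2\nu)\int_0^\infty(a+t)^{-2\nu}\omega_\infty(t)\,dt.
\end{equation}

Put $J(\tau,a)=\int_0^\tau(a+t)^{-2\nu}(\tau-t)^{-\beta}dt$. This function is homogeneous of degree $1-2\nu-\beta=\beta$. So
$\partial_\tau J(\tau,a)=\tau^{\beta-1}p(a/\tau)$, where $p(a)=\partial_\tau J(1,a)$. Fubini's theorem and integration by parts give
$$
\int_0^\infty(a+t)^{-2\nu}\omega_T(t)\,dt=\int_0^T\partial_\tau J(\tau,a)\,\frac{d\tau}{\sqrt{\pi\tau}},\qquad
\int_0^1\omega_1\,dt=\int_0^1\frac{\tau^{-\beta}d\tau}{\sqrt{\pi\tau}}=\frac1{\nu\sqrt\pi}.
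$$
Subtracting (\ref{Lg0}) from (\ref{Lginf}), and noting that $\int_1^\infty\tau^{\beta-3/2}d\tau=1/\nu$, we arrive at
$$
c\,\Gamma(\nu)^2a^{-\nu}-\LL g_0(a)\ge\frac{\Gamma(2\nu)}{\sqrt\pi}\int_1^\infty\big(p(a/\tau)-M\big)\,\tau^{\beta-3/2}\,d\tau.
$$
It remains to check that $p(a)\ge p(0)>M$ for $0<a\le1$.\medskip

{\bf 3}. The substitution $\tau-t=(a+\tau)y$ gives
$$
J(\tau,a)=(a+\tau)^\beta\int_0^{\tau/(a+\tau)}y^{-\beta}(1-y)^{2\beta-1}dy.
$$
Hence
$$
(1+a)^{1-\beta}p(a)=\beta\int_0^{1/(1+a)}y^{-\beta}(1-y)^{2\beta-1}dy+a^{2\beta}(1+a)^{-\beta}.
$$
In particular,
\begin{equation}\label{p0}
p(0)=\frac{\Gamma(2\beta)\Gamma(1-\beta)}{\Gamma(\beta)}=\frac{2^{2\beta-1}}{\sqrt\pi}\,\Gamma\big(\tfrac12+\beta\big)\Gamma(1-\beta)
=\frac{2^{-2\nu}}{\sqrt\pi}\,\Gamma(1-\nu)\Gamma\big(\tfrac12+\nu\big).
\end{equation}
Differentiation yields $\big((1+a)^{1-\beta}p(a)\big)'=\beta a^{2\beta-1}(1+a)^{-\beta}$, and so
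$$
(1+a)^{1-\beta}\big(p(a)-p(0)\big)=\int_0^a\big(\beta x^{2\beta-1}-(1-\beta)p(0)\big)(1+x)^{-\beta}dx.
$$
The quantity $(1-\beta)p(0)=\pi^{-1/2}2^{2\beta-1}\Gamma(\frac12+\beta)\Gamma(2-\beta)$ is log-convex in $\beta$. It equals $\frac12$ both at
$\beta=0$ and at $\beta=\frac12$, so it does not exceed $\frac12$. Thus the last integral is at least
$$
\frac12\int_0^a(1+x)^{-\beta}\,d(x^{2\beta}-x).
$$
For $a\le1$ this is nonnegative by integration by parts, since $x^{2\beta}\ge x$ on $[0,1]$ and $(1+x)^{-\beta}$ decreases.
Hence $p(a)\ge p(0)$.\medskip

{\bf 4}. Let $\psi=\Gamma'/\Gamma$. This function is increasing and concave, and $-\psi(1)=\gamma=0.577\ldots$ Therefore
$$
\begin{aligned}
\ln\frac{\Gamma(1-\nu)\Gamma(\frac12+\nu)}{\Gamma(\frac12+2\nu)}
&=-\int_0^\nu\big(\psi(1-x)+\psi(\tfrac12+\nu+x)\big)\,dx\\
&\ge-2\nu\,\psi\big(\tfrac34+\tfrac\nu2\big)\ge2\nu\gamma>2\nu\ln\frac\pi2,
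\end{aligned}
$$
because $\ln\frac\pi2=0.451\ldots$ By (\ref{p0}), this is exactly the inequality $p(0)>M$.
\hfill$\square$\medskip

\noindent{\textbf{Proof of Theorem \ref{T:main}.}}
Let $s>-\frac12$; here we allow integer $s$ as well. We show that $I_{s,\Omega}$ extends to a continuous quadratic form on $\Ht$, that
\begin{equation}\label{key}
I_{s,\Omega}[u]<\pi\,Q^D_s[u],\qquad u\in\Ht,\ \ u\not\equiv0,
\end{equation}
and that the quotient $I_{s,\Omega}/Q^D_s$ has supremum $\pi$ and infimum $0$ on $\Cinf\setminus\{0\}$. Together with (\ref{repr}) and
Proposition \ref{P:known}, this proves the theorem. The argument has four parts.\medskip

{\bf 1}. Let $-\frac12<s<\frac32$. Denote by ${\cal H}$ the weighted $L_2$ space with the norm
$$
\|g\|_{\cal H}^2=\int\limits_{\partial\Omega}\int\limits_0^\infty\mu^{-s}\big(\sqrt\mu+m(\mu,z)\big)\,g(\mu,z)^2\,d\mu\,dS_z.
$$
By Lemma \ref{L:mix}, $\omega(\cdot,z)=\int\omega_T\,d\rho_z(T)$ and $\sqrt\mu+m(\mu,z)\ge\int(\sqrt\mu+m_T(\mu))\,d\rho_z(T)$. We apply
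(\ref{1D}) to $g(\cdot,z)$ and integrate it with respect to $\rho_z$, and then over $\partial\Omega$. This gives
\begin{equation}\label{B}
{\cal B}[g]<A\,\|g\|^2_{\cal H}\quad\mbox{for}\quad g\in{\cal H}\setminus\{0\},
\end{equation}
where
$$
A=\frac{\Gamma(\nu)^2\,\Gamma(1-\nu)^2}{2\pi}=\frac{\pi}{2\sin^2\pi\nu}=\frac\pi{1+\sin\pi s}.
$$
In particular, ${\cal B}$ is a continuous quadratic form on ${\cal H}$.

For $u\in\Cinf$ put $g_u=\mu^sf_u/(\sqrt\mu+m)$. Let $g$ be equal to $g_u$ for $\delta\le\mu\le1/\delta$, and to zero otherwise. Then
$\iint f_ug=\|g\|^2_{\cal H}$, and Lemma \ref{L:obs} with (\ref{B}) gives
$$
\|g\|_{\cal H}^4\le Q^N_{s,\Omega}[u]\,{\cal B}[g]\le A\,Q^N_{s,\Omega}[u]\,\|g\|^2_{\cal H}.
$$
We let $\delta\to0$ and use Lemma \ref{L:trace} to obtain
\begin{equation}\label{chain}
I_{s,\Omega}[u]\le\|g_u\|_{\cal H}^2\le A\,Q^N_{s,\Omega}[u],\qquad \|g_u\|_{\cal H}^4\le Q^N_{s,\Omega}[u]\,{\cal B}[g_u].
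\end{equation}
Thus the nonnegative form $I_{s,\Omega}$ and the linear map $u\mapsto g_u$ extend by continuity to $\Ht$, and (\ref{repr}), (\ref{chain})
remain valid there. Formula (\ref{repr}) also holds for $s=0,1$, where both sides vanish.

Let $u\in\Ht$, $u\not\equiv0$. If $g_u=0$, then $I_{s,\Omega}[u]=0$ and (\ref{key}) is clear. Otherwise, (\ref{chain}) and (\ref{B}) give
$I_{s,\Omega}[u]\le\|g_u\|^2_{\cal H}<A\,Q^N_{s,\Omega}[u]$. By (\ref{repr}), this means that
$$
(1+\sin\pi s)\,I_{s,\Omega}[u]<\pi\,Q^N_{s,\Omega}[u]=\pi\,Q^D_s[u]+\sin\pi s\cdot I_{s,\Omega}[u],
$$
which is (\ref{key}).\medskip

{\bf 2}. Let $s\ge\frac32$. If $\sin\pi s=-1$, then $I_{s,\Omega}=\pi(Q^D_s-Q^N_{s,\Omega})$, and (\ref{key}) holds because
$Q^N_{s,\Omega}[u]>0$. Otherwise $s-2k\in(-\frac12,\frac32)$ for some $k\in\mathbb N$. The operator $\Delta^k$ maps $\Ht$ continuously and
injectively into $\widetilde H^{s-2k}(\Omega)$. By Lemma \ref{L:res},
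$$
I_{s,\Omega}[u]=I_{s-2k,\Omega}[\Delta^ku],\qquad Q^D_s[u]=Q^D_{s-2k}[\Delta^ku].
$$
So (\ref{key}) follows from part 1.\medskip

{\bf 3}. To find the supremum, assume that $0\in\partial\Omega$ and $\Omega\subset\R^n_+=\{x_n>0\}$. Let $u\in{\cal C}_0^\infty(\R^n_+)$,
$u\not\equiv0$. Since $\partial\Omega$ is smooth, $u_\alpha(x)=u(\alpha x)$ belongs to $\Cinf$ for large $\alpha$. By scaling and
Lemma \ref{L:res},
\begin{equation}\label{scal}
\frac{I_{s,\Omega}[u_\alpha]}{Q^D_s[u_\alpha]}=\frac{I_{s,\alpha\Omega}[u]}{Q^D_s[u]}\ge\frac{I_{s,\R^n_+}[u]}{Q^D_s[u]}.
\end{equation}
We take $u(x)=\delta^{(n-1)/2}\chi(\delta x')\,U(x_n)$, where $\chi\in{\cal C}^\infty_0(\R^{n-1})$, $\|\chi\|=1$, and
$U\in{\cal C}_0^\infty(\R_+)$. For $n=1$ we simply take $u=U$. The method of images gives
\begin{equation}\label{half}
d_{\R^n_+}(\mu;u)=d^{\Neu}_{\R^n_+}(\mu;u)=\int\limits_{\R^{n-1}}|{\cal F}\chi(\xi')|^2\,\frac{(\LL U(\kappa))^2}{2\kappa}\,d\xi',\qquad
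\kappa=\sqrt{\mu+\delta^2|\xi'|^2}.
\end{equation}
Let $\delta\to0$, using Fatou's lemma for $I_{s,\R^n_+}$ and dominated convergence for $Q^D_s$. We see that the supremum is at least
\begin{equation}\label{FR}
\int\limits_0^\infty\kappa^{2s}\big(\LL U(\kappa)\big)^2d\kappa\ \bigg/\ \frac1{2\pi}\int\limits_{\R}|\xi|^{2s}\,|\LL U(i\xi)|^2d\xi.
\end{equation}
The same bound holds for any nonzero $U\in H^s(\R)\cap L_1(\R)$ supported in $[0,\infty)$. Indeed, such $U$ is a limit in $H^s\cap L_1$ of
functions from ${\cal C}_0^\infty(\R_+)$, and Fatou's lemma applies again. For $\varepsilon>0$ we choose
\begin{equation}\label{U}
U(x)=\frac{x_+^{s-\frac12+\varepsilon}e^{-x}}{\Gamma(s+\frac12+\varepsilon)},\qquad \LL U(\kappa)=(1+\kappa)^{-s-\frac12-\varepsilon}.
\end{equation}
As $\varepsilon\to0$, the numerator in (\ref{FR}) is $\frac1{2\varepsilon}+O(1)$ and the denominator is $\frac1{2\pi\varepsilon}+O(1)$.
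So the supremum equals $\pi$.\medskip

{\bf 4}. For the infimum we use dilations, as in \cite[Theorem 2]{FL2}. Assume that $0\in\Omega$ and $u\in\Cinf$. As $\alpha\to\infty$,
$d_{\alpha\Omega}(\mu;u)$ decreases to zero, because ${\cal C}^\infty_0(\R^n)$ is dense in $H^1(\R^n)$. Hence $I_{s,\alpha\Omega}[u]\to0$ by
dominated convergence, and the equality in (\ref{scal}) completes the proof.
\hfill$\square$\medskip

\noindent{\textbf{Proof of Theorem \ref{T:Neu}.}}
By (\ref{reprN}) and statement 3 of Lemma \ref{L:res},
\begin{equation}\label{NeuD}
\frac\pi{\sin\pi s}\big(Q^D_s[u]-Q^{\Neu}_{s,\Omega}[u]\big)=I^{\Neu}_{s,\Omega}[u]\le\sum_{i=1}^nI_{s-1,\Omega}[\partial_iu]
\end{equation}
for $u\in\Cinf$. Since $s-1>-\frac12$, this extends to $\Ht$ by continuity. If $u\not\equiv0$, then $\nabla u\not\equiv0$. By (\ref{key}),
the right-hand side of (\ref{NeuD}) is then less than $\pi\sum_iQ^D_{s-1}[\partial_iu]=\pi\,Q^D_s[u]$. Together with Proposition
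\ref{P:known}, this gives the stated inequalities.

In view of (\ref{half}), part 3 of the previous proof applies to $I^{\Neu}_{s,\Omega}$ as well. So the bound $1-\sin\pi s$ is sharp.
Part 4 and (\ref{NeuD}) show that the bound $1$ is sharp.
\hfill$\square$\medskip

\noindent{\textbf{Proof of Theorem \ref{T:eig}.}}
Let $0<s<1$, and let $E\subset\Ht$ be the span of the first $j$ eigenfunctions of the ``Dirichlet'' fractional Laplacian. The min-max principle
and (\ref{main1}) give
$$
\lambda_j^s\le\max_{u\in E,\ \|u\|=1}Q^N_{s,\Omega}[u]<(1+\sin\pi s)\,\Lambda_j(s).
$$
Next, the formula $\ln\lambda=\int_0^\infty\big(\frac1{\mu+1}-\frac1{\mu+\lambda}\big)d\mu$ shows that
$Q^N_{\log,\Omega}-Q^D_{\log}=I_{0,\Omega}$ on $\Cinf$. The estimate for the forms and its sharpness are thus the case $s=0$ of the proof of
Theorem \ref{T:main}. Finally, $\Cinf$ is dense in $H^1_0(\Omega)$, so it is a core for the form of $\ln(-\Delta_\Omega)$. The bounds for
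$\Lambda_j^{\log}$ now follow from the min-max principle.
\hfill$\square$

\begin{Remark}\label{R:smooth}
Smoothness is not essential. Let $\Omega$ be a bounded Lipschitz domain that contains the convex hull of the support of $u\in\Cinf$. Then
there is a smooth convex domain $\Omega'$ with ${\rm supp}\,u\subset\Omega'\subset\Omega$. By Lemma \ref{L:res},
$I_{s,\Omega}[u]\le I_{s,\Omega'}[u]$ and $I^{\Neu}_{s,\Omega}[u]\le I^{\Neu}_{s,\Omega'}[u]$. So the non-strict versions of the inequalities in
Theorems \ref{T:main} and \ref{T:Neu} hold for this $u$. In particular, the non-strict versions of the inequalities in Theorems
\ref{T:main}--\ref{T:eig} hold in every bounded convex domain.
\end{Remark}

\begin{Remark}\label{R:convex}
Convexity cannot be dropped from Theorem \ref{T:main}. Let $n\ge2$ and $\Pi=\{x_n=0\}$, and extend the test functions of part 3 evenly
across $\Pi$. Then $d_{\R^n\setminus\Pi}$ is four times the value (\ref{half}), while $|\LL U(i\xi)|^2$ in (\ref{FR}) is replaced by
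$4({\rm Re}\,\LL U(i\xi))^2$. With the choice (\ref{U}), the resulting quotient tends to $2\pi/(1-\sin\pi s)$, which is understood as $\infty$
if $\sin\pi s=1$. Further, $d_{\R^n\setminus(\Pi\cap\overline B_R)}$ increases to $d_{\R^n\setminus\Pi}$ as $R\to\infty$. Hence, if
$\sin\pi s\ne-1$, the bound $1+\sin\pi s$ fails in a large ball with a thin smooth cavity around the disc $\Pi\cap\overline B_R$.
\end{Remark}

\end{document}
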